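\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\smin}{\setminus}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Oplam}{\mbox{\Large$\curlywedge$}}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\vol}{Vol}
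\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\title[Model sets with prescribed entropy and invariant measures]{Model sets with prescribed entropy and prescribed invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a cut and project scheme with direct space $\R^N$, internal space $\R$ and injective star-map, and a Cantor set $C$ of positive measure. J\"ager, Lenz and Oertel showed that filling the gaps of $C$ at random gives model sets with the largest possible entropy $h_C$. We determine what can be obtained from all proper windows with boundary in $C$. An ergodic $\R^N$-action is isomorphic to the uniquely ergodic hull of such a model set if and only if it extends the Kronecker flow of the scheme and has entropy less than $h_C$. Every entropy in $[0,h_C)$ occurs together with every metrizable Choquet simplex of invariant measures, whereas entropy $h_C$ forces the Poulsen simplex. Up to null sets in the boundary, the same holds for arbitrary second countable internal groups. The boundary cannot in general be required to equal $C$.
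\end{abstract}

\maketitle

\section{Introduction}

Model sets are the standard mathematical description of quasicrystals. If the boundary of the window is a null set, their dynamics is well understood. For boundaries of positive measure there are examples of very different kinds, ranging from pure point spectrum to positive entropy. In this paper we describe the full range of possibilities on the level of invariant measures, with the scheme and the location of the boundary fixed in advance.

Let $(\R^N,H,\cL)$ be a \emph{cut and project scheme} (CPS) \cite{Mey,Moo}. Thus $H$ is a second countable locally compact abelian group with Haar measure $|\cdot|$, and $\cL=\{(l,l^*)\mid l\in L\}$ is a lattice in $\R^N\times H$ which projects injectively to $L\ssq\R^N$ and densely to $L^*\ssq H$. Its covolume is denoted by $\vol(\cL)$. We always assume that \emph{the star-map $l\mapsto l^*$ is injective}. Any statement about positive entropy needs this, since a non-zero $l$ with $l^*=0$ is a period of all model sets of the scheme. The \emph{Kronecker flow} is the $\R^N$-action $\xi\mapsto\xi+[s,0]$ on $\T=(\R^N\times H)/\cL$.

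A \emph{window} $W\ssq H$ defines the point set $\Oplam(W)=\{l\in L\mid l^*\in W\}$. It is \emph{proper} if it is non-empty, compact and the closure of its interior. It is \emph{irredundant} if $W+w\ne W$ for all $w\ne0$, which is automatic for $H=\R^M$. For proper $W$, the $\vartheta\in H$ with $L^*\cap(\partial W+\vartheta)=\emptyset$ form a residual set. The translation orbit closure of $\Oplam(W+\vartheta)$ is the same minimal $\R^N$-system for all these $\vartheta$. We call it the \emph{hull} $\Omega_W$ and write $\cM(\Omega_W)$ for its simplex of invariant probability measures.

If $|\partial W|=0$, then $\Omega_W$ is uniquely ergodic and has zero entropy \cite{Sch,BLR}. In general, Huck and Richard \cite{HR} proved that $\htop(\Omega_W)\le h_{\partial W}$, where for compact $C\ssq H$ we put
\[
h_C\ =\ \frac{|C|\log 2}{\vol(\cL)} .
\]
J\"ager, Lenz and Oertel \cite{JLO} showed that this bound is attained for $H=\R$. If each gap of a Cantor set $C\ssq[0,1]$ of positive measure is filled independently with probability $1/2$, then almost surely the resulting window is proper, has boundary $C$ and gives entropy $h_C$. They also showed that unique ergodicity fails if $|C|>1/2$. At the other extreme, specially designed windows with $|\partial W|>0$ give uniquely ergodic hulls of zero entropy. This was shown in \cite{BJL} for odometers as internal groups and in \cite{FGJO} for Euclidean schemes. Recently Drewlo \cite{Dre} realised every entropy in $[0,\log2)$ by a symbolic model set over any metric compactification of a residually finite amenable group. That statement prescribes neither the boundary nor the invariant measures.

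Now let $C\ssq H$ be any compact nowhere dense set with $|C|>0$. We denote by $\cW(C)$ the class of proper irredundant windows $W$ with
\[
\partial W\ssq C\quad\text{if }H=\R,\qquad\qquad |\partial W\smin C|=0\quad\text{otherwise}.
\]
For a Cantor set $C\ssq\R$, these are the closures of non-empty unions of bounded gaps of $C$. So $\cW(C)$ contains almost all of the random windows above. Our main results are the following.

\begin{theorem}\label{t.main}
For an ergodic measure-preserving $\R^N$-action $\cZ$ on a standard probability space, the following are equivalent.
\begin{itemize}
\item[(i)] There is $W\in\cW(C)$ such that $\Omega_W$ is uniquely ergodic and measure-theoretically isomorphic to $\cZ$.
\item[(ii)] The Kronecker flow is a measurable factor of $\cZ$, and $h(\cZ)<h_C$.
\end{itemize}
\end{theorem}

Recall that the \emph{Poulsen simplex} is the unique metrizable Choquet simplex with more than one point whose extreme points are dense \cite{LOS}.

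\begin{theorem}\label{t.simplex}
Let $\Sigma$ be a non-empty metrizable Choquet simplex and $h\ge0$. There is $W\in\cW(C)$ such that $\htop(\Omega_W)=h$ and $\cM(\Omega_W)$ is affinely homeomorphic to $\Sigma$ if and only if either $h<h_C$, or $h=h_C$ and $\Sigma$ is the Poulsen simplex.
\end{theorem}

In both theorems one can achieve $|C\smin\partial W|<\eps$ for any given $\eps>0$. It is natural to ask for $\partial W=C$ instead. This is impossible in general, and one cannot even take $\eps=0$.

\begin{theorem}\label{t.rigid}
Let $H=\R$.
\begin{itemize}
\item[(a)] Every Cantor set $C_0$ of positive measure lies in a Cantor set $C$ with $|C\smin C_0|=0$ such that every proper window with $\partial W=C$ satisfies $\htop(\Omega_W)=h_C$.
\item[(b)] For every $\delta>0$ there is a Cantor set $C$ of positive measure such that every $W\in\cW(C)$ with $|C\smin\partial W|=0$ satisfies $\htop(\Omega_W)\ge(1-\delta)h_C$.
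\end{itemize}
\end{theorem}

\begin{remark}
(a) In particular, the entropies of the uniquely ergodic hulls fill exactly the interval $[0,h_C)$. For the random windows of \cite{JLO}, the simplex is almost surely the Poulsen simplex, whatever the size of $|C|>0$.

(b) A totally disconnected compact set does not separate $\R^M$ when $M\ge2$. So the null set in the definition of $\cW(C)$ cannot be dispensed with in that case.

(c) Apply Theorem~\ref{t.main} to the product of $\T$ with a Bernoulli action of small entropy. This gives a repetitive model set with uniform patch frequencies whose diffraction has a non-zero absolutely continuous part and no singular continuous part. Indeed, the diffraction is absolutely continuous with respect to the maximal spectral type of the hull, and it is pure point only if the latter is \cite{LMS}.
\end{remark}

The existence statements below the critical entropy come from one result, Theorem~\ref{t.face}, which realises arbitrary closed faces of invariant measures. Its proof builds on several known ideas. Overwriting a system above small open subsets of a factor, so as to obtain an almost one-to-one extension, is due to Furstenberg and Weiss \cite{FW}; see \cite{CG} for other groups. Downarowicz and Lacroix \cite{DL} showed for $\Z$-actions that this can be done without changing the invariant measures, and deduced a Jewett--Krieger theorem for Toeplitz flows. Coding typical blocks, with spare room for correcting errors, goes back to Krieger \cite{Kri}. Faces were realised as full simplices of invariant measures in \cite{Dow,FH}. The additional difficulty here is that the coding function may only jump on the given set $C$, while nearly all of the capacity of $C$ has to be used. We deal with this by using towers whose bases are convex hulls of compact sets on which all relevant coordinates lie in $C$ simultaneously.

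Section~\ref{s.prelim} reduces the problem to $\Z^N$-rotations. The windows are constructed in Section~\ref{s.towers}, and their invariant measures are identified in Section~\ref{s.measures}. Section~\ref{s.max} treats maximal entropy. Theorems~\ref{t.main} and~\ref{t.simplex} are proved in Section~\ref{s.proofs}, and Theorem~\ref{t.rigid} in Section~\ref{s.rigid}.

\section{Preliminaries}\label{s.prelim}

\subsection{Rotations and symbolic model sets}
Let $K$ be a compact metrizable abelian group with an invariant metric and Haar probability measure $m$. Let $\Gamma\cong\Z^N$ be a dense subgroup. We speak of the \emph{line case} if $K$ is a one-dimensional Lie group, that is, a finite union of circles. There we use arc length on small scales, and a compact set of small diameter has a convex hull, the shortest arc containing it.

For a finite alphabet $A$, the group $\Gamma$ acts on $K\times A^\Gamma$ by $n\cdot(\kappa,y)=(\kappa+n,(y_{n+j})_{j\in\Gamma})$. We write $X=K\times\{0,1\}^\Gamma$ and $F_t=\{0,\dots,t-1\}^N$. For a proper $W\ssq K$, let $X_W\ssq X$ be the closure of the set of points $(\kappa,(1_W(\kappa+n))_{n\in\Gamma})$ with $(\kappa+\Gamma)\cap\partial W=\emptyset$. These $\kappa$ form a residual set, so that
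\begin{equation}\label{e.criterion}
(\kappa,x)\in X_W\iff
\parbox{0.66\textwidth}{for each finite $E\ssq\Gamma$, every neighbourhood of $\kappa$ contains a non-empty open set on which $1_W(\cdot+n)=x_n$ for all $n\in E$.}
\end{equation}
In particular, $x_n=1_W(\kappa+n)$ whenever $(\kappa,x)\in X_W$ and $\kappa+n\notin\partial W$. It follows that $X_W$ is minimal.

\subsection{From cut and project schemes to rotations}
If $\Gamma$ is a lattice in $\R^N$, every $\Gamma$-system has a suspension, which is an $\R^N$-system. The two simplices of invariant measures are canonically identified, and suspension divides all entropies by $\vol(\Gamma)$.

\begin{lemma}\label{l.reduction}
Let $V\ssq H$ be open and relatively compact. There are a lattice $\Gamma\ssq\R^N$, a closed subgroup $K\ssq\T$ in which $\Gamma$ embeds densely via $\gamma\mapsto[\gamma,0]$, and a homeomorphism $\iota$ of $V$ onto an open subset of $K$, such that the following hold.
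\begin{itemize}
\item[(a)] The Kronecker flow is the suspension of the $\Gamma$-action on $K$, and $m(\iota E)=|E|\vol(\Gamma)/\vol(\cL)$ for Borel sets $E\ssq V$.
\item[(b)] If $W\ssq V$ is proper and irredundant, then $\Omega_W$ is conjugate to the suspension of $X_{\iota W}$.
\end{itemize}
If $H=\R$, then we are in the line case.
\end{lemma}

\begin{proof}
The characters of $\T$ have the form $[s,w]\mapsto e^{2\pi i u\cdot s}\chi(w)$, where $(u,\chi)$ runs through the dual lattice. This lattice projects densely to $\widehat H$ \cite{Moo}. Hence those $u$ which occur together with some $\chi$ satisfying $\sup_V|\chi-1|<1$ form a relatively dense set. Choose such pairs $(u_j,\chi_j)$, $1\le j\le N$, with $u_j$ at bounded distance from $re_j$, where $r$ is large. Let $\Xi$ be the matrix with rows $u_j$. Let $K$ be the common kernel of these $N$ characters and $\Gamma=\Xi^{-1}\Z^N$.

We have $[s,0]\in K$ exactly for $s\in\Gamma$, and $(s,\kappa)\mapsto\kappa+[s,0]$ identifies $\T$ with the suspension of $K$. The group $\Gamma$ embeds since the star-map is injective, and it is dense since the Kronecker flow is minimal. If $H=\R$, then $K$ has codimension $N$ in an $(N+1)$-torus.

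On $V$, write $\chi_j=e^{2\pi i\theta_j}$ with $\theta_j$ continuous and $|\theta_j|<1/4$. Put
\[
\zeta(w)=\Xi^{-1}\theta(w),\qquad \iota(w)=[\zeta(w),-w]\in K .
\]
If $\iota(w)=\iota(w')$, then $(\zeta(w)-\zeta(w'),w'-w)\in\cL$. As $\zeta=O(1/r)$ and $\cL$ is discrete, this forces $w=w'$ for large $r$. The map $(s,w)\mapsto\iota(w)+[s,0]$ is a measure-preserving homeomorphism $\R^N\times V\to\R^N\times(-V)$ followed by the quotient map. Comparing it with $(s,\kappa)\mapsto\kappa+[s,0]$ shows that $\iota$ is open and gives the formula in (a).

For $(\kappa,x)\in X_{\iota W}$ let
\[
\Lambda(\kappa,x)=\{\gamma-\zeta(\iota^{-1}(\kappa+\gamma))\mid \gamma\in\Gamma,\ x_\gamma=1\}.
\]
If $\kappa=[s,\vartheta]$, then $\Oplam(W+\vartheta)-s$ is the set of $t\in\R^N$ with $\kappa+[t,0]\in[0,-W]$. Moreover, $\kappa+[t,0]=[0,-w]$ holds if and only if $\gamma=t+\zeta(w)$ lies in $\Gamma$ and $\kappa+\gamma=\iota(w)$. Therefore
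\[
\Oplam(\inte W+\vartheta)-s\ \ssq\ \Lambda(\kappa,x)\ \ssq\ \Oplam(W+\vartheta)-s .
\]
Thus $(t,\kappa,x)\mapsto\Lambda(\kappa,x)-t$ induces a factor map from the suspension of $X_{\iota W}$ onto $\Omega_W$. For irredundant $W$, such inclusions determine $[s,\vartheta]$; this is the torus parametrisation \cite{BLM}. Since $x$ can be read off from $\kappa$ and $\Lambda(\kappa,x)$, the factor map is injective.
\end{proof}

The next lemma is only needed for non-Euclidean $H$. Note that $H$ has no isolated points, because it contains a non-empty nowhere dense set.

\begin{lemma}\label{l.irred}
Let $V\ssq H$ be open and $W_1\subsetneq V$ proper. There is a compact set $W_0\ssq V\smin W_1$ with $|\partial W_0|=0$ such that $W_0\cup W_1$ is proper and irredundant.
\end{lemma}

\begin{proof}
Fix $w_0\in V\smin W_1$ and compact sets $P_1,P_2,\dots$ with union $H\smin\{0\}$. At each step we add to the window finitely many closures of open balls with null boundary. We also choose a neighbourhood of $w_0$, disjoint from the current window, to which all later additions are confined. The first of these neighbourhoods has compact closure in $V\smin W_1$, and they shrink to $w_0$.

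At step $j$, let $W'$ be the current window. Shrink the current neighbourhood to an open $O\ni w_0$ with $\overline O\cap(O+P_j)=\emptyset$. As $\partial W'$ is nowhere dense, we can cover $P_j$ by finitely many compact sets $P^i$ and find $w_i\in O$ such that $w_i+P^i$ lies either in the interior or in the complement of $W'$. These conditions are open in $w_i$, so we may take the $w_i$ distinct and different from $w_0$. For each $i$ of the second kind, add a small ball in $O$ around $w_i$ that avoids $w_0$ and the other chosen points. Take the next neighbourhood inside $O$, disjoint from these balls and from all $w_i$.

Let $W_0$ be the union of $\{w_0\}$ and all added balls. For $w\in P^i$, exactly one of $w_i$ and $w_i+w$ lies in $W_0\cup W_1$. Hence no $w\ne0$ is a period.
\end{proof}

In the setting of Lemma~\ref{l.reduction}, adding $W_0$ does not affect the invariant measures. Indeed, over the full measure set of $\kappa$ whose orbits avoid $\iota(\partial W_0)$, the rule $x_n\mapsto x_n+1_{\iota W_0}(\kappa+n)$ is an equivariant homeomorphism between the corresponding parts of $X_{\iota W_1}$ and $X_{\iota(W_0\cup W_1)}$.

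\subsection{Invariant measures}
Let $Y=K\times A^\Gamma$. We metrize weak convergence by the norm $\|\lambda\|=\sum_{i\ge1}2^{-i}|\lambda(g_i)|$, with $(g_i)$ dense in the unit ball of $C(Y)$, and likewise on $X$. Every $\mu\in\cM(Y)$ projects to $m$. We use three standard facts.
\begin{itemize}
\item[(M1)] If an equivariant Borel map $\Phi:Y\to X$ is continuous at all points above a subset of $K$ of full measure, then $\Phi_*$ is continuous on $\cM(Y)$.
\item[(M2)] For equivariant maps $\Phi,\Phi':Y\to X$ preserving the $K$-coordinate, put $\bar d_\mu(\Phi,\Phi')=\mu\{z\mid\Phi(z)_0\ne\Phi'(z)_0\}$, where the index refers to the symbolic coordinate. Then $\|\Phi_*\mu-\Phi'_*\mu\|\to0$ as $\bar d_\mu(\Phi,\Phi')\to0$, uniformly in $\mu,\Phi,\Phi'$.
\item[(M3)] The entropy $h(\mu)$ equals that of the projection of $\mu$ to $A^\Gamma$, so it is upper semicontinuous. In terms of the conditional measures $\mu_\kappa$ and Shannon entropy, $h(\mu)=\inf_t t^{-N}\int\Ent(\mu_\kappa|_{F_t})\,dm(\kappa)$.
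\end{itemize}

We call a Borel set $P\ssq K$ a \emph{$t$-base} if the sets $P+n$, $n\in F_t$, are disjoint.

\begin{lemma}\label{l.rokhlin}
For every $t$, every $\delta>0$ and every Borel set $E\ssq K$ there is a $t$-base $P$ with $t^Nm(P)>1-\delta$ and $t^Nm(P\cap E)\le m(E)$.
\end{lemma}

\begin{proof}
The Rokhlin lemma for free $\Z^N$-actions \cite{Con,KW} gives a $t$-base with the first property. The mean of $m((P+\kappa)\cap E)$ over $\kappa\in K$ is $m(P)m(E)$, so a suitable translate has both.
\end{proof}

Let $\cF\ssq\cM(Y)$ be a non-empty closed face. Equivalently, $\cF$ is closed and convex and contains almost all ergodic components of each of its elements. Put $h(\cF)=\max_{\mu\in\cF}h(\mu)$ and $\cE_tz=t^{-N}\sum_{n\in F_t}\delta_{n\cdot z}$. We call $z\in Y$ \emph{$(t,\eta)$-typical} if $\dist(\cE_tz,\cF)<\eta$.

\begin{lemma}\label{l.typical}
\begin{itemize}
\item[(a)] Let $\eta,\delta>0$. If $t$ is large, then for all $\mu\in\cF$ and all $t$-bases $P$,
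\[
t^N\mu\{(\kappa,y)\mid \kappa\in P,\ (\kappa,y)\text{ is not $(t,\eta)$-typical}\}<\delta .
\]
\item[(b)] Let $\rho>0$. If $\eta$ is small and $t$ is large, then at most $e^{(h(\cF)+\rho)t^N}$ blocks occur as $y|_{F_t}$ for a $(t,\eta)$-typical point $(\kappa,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u_s(z)=\dist(\cE_sz,\cF)$. Since $\dist(\cdot,\cF)$ is convex, the continuous functions $\mu\mapsto\int u_{2^j}\,d\mu$ on $\cF$ decrease with $j$. They tend to zero by the ergodic theorem, because $\cF$ is a face. By Dini's theorem there is $s$ with $\int u_s\,d\mu<\eta\delta/2$ for all $\mu\in\cF$.

For large $t$, the measure $\cE_tz$ is within $\eta/2$ of $t^{-N}\sum_{n\in F_t}\cE_s(n\cdot z)$, uniformly in $z$. By convexity, a point $z$ which is not typical then satisfies $\sum_{n\in F_t}u_s(n\cdot z)\ge\eta t^N/2$. The integral of this sum over $P\times A^\Gamma$ is at most $\int u_s\,d\mu$, and the claim follows.

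(b) Suppose that the bound fails along $\eta_j\to0$ and $t_j\to\infty$. Fill the cubes $F_{t_j}+t_jn$, $n\in\Gamma$, independently and uniformly with the blocks in question, and average over translations. This gives invariant measures on $A^\Gamma$ of entropy greater than $h(\cF)+\rho$. By convexity, their limit points lie in the projection of $\cF$. This contradicts upper semicontinuity.
\end{proof}

\section{Nested towers and block codes}\label{s.towers}

In this section and the next, $C\ssq K$ is compact and nowhere dense, $c=m(C)>0$, and $O\supseteq C$ is open. Further, $\#A\ge2$ and $\cF\ssq\cM(Y)$ is a non-empty closed face with $h(\cF)<c\log2$. Fix $\rho\in(0,1)$, as small as we like, with
\[
h(\cF)+\rho<(c-\rho)\log2,
\]
and put $\rho_k=4^{-k}\rho$ and $\eps_k=\rho_{k+1}/(8\log_2\#A)$ for $k\ge0$.

\subsection{The data of a level}
Level $k\ge1$ of the construction consists of a number $\eta_k\in(0,\eps_k]$, a cube $Q_k=F_{t_k}$ with $q_k=t_k^N$ sites, and a finite set $\cT_k$ of \emph{towers}. Each $\tau\in\cT_k$ carries the following data.
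\begin{itemize}
\item A compact \emph{core} $J_\tau\ssq K$ of positive measure, and a compact \emph{cell} $I_\tau\supseteq J_\tau$ with null boundary. In the line case $I_\tau$ is the convex hull of $J_\tau$. Otherwise it is a neighbourhood of $J_\tau$.
\item A set $S_\tau\ssq Q_k$ of \emph{active sites}, and a \emph{reserve} $R_\tau\ssq S_\tau$.
\item The set $\cG_\tau$ of \emph{good blocks}. These are the blocks $y|_{Q_k}$ of the $(t_k,\eta_k)$-typical points $(\kappa,y)$ with $\kappa\in I_\tau$. One of them, $b_\tau$, is fixed as a default.
\item A \emph{code} $\Psi_\tau:A^{Q_k}\to\{0,1\}^{S_\tau}$, with $\Psi_\tau(b)=\Psi_\tau(b_\tau)$ for $b\notin\cG_\tau$. A pattern $p\in\{0,1\}^{S_\tau}$ is \emph{admissible} if, for some good $b$, it differs from $\Psi_\tau(b)$ in at most one site of $S_\tau\smin R_\tau$. Its values on $R_\tau$ are arbitrary.
\item Pairwise disjoint compact \emph{markers} $M_{\tau,p}\ssq I_\tau$, one for each admissible $p$, with non-empty interior and null boundary. In the line case they are arcs with endpoints in $J_\tau$. We write $M_\tau$ for their union and $J_\tau^\circ=J_\tau\smin M_\tau$.
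\end{itemize}

If $\kappa+n\in I_\tau$, we call $n+Q_k$ a \emph{$k$-box} of $\kappa$, of type $\tau$. In a point $(\kappa,y)$ this box \emph{carries} the block $(y_{n+j})_{j\in Q_k}$. Let $\Bad_k\ssq Y$ be the closed set of points for which the origin lies in a $k$-box carrying a block that is not good for its type. We require the following.

\begin{itemize}
\item[(T1)] The sets $I_\tau+n$ with $\tau\in\cT_k$ and $n\in Q_k$ are pairwise disjoint. Moreover, $\diam I_\tau<1/k$, $q_k\ge2/\rho_{k+1}$ and $q_k\sum_\tau m(J^\circ_\tau)>1-\eta_k$.
\item[(T2)] For $k=1$ we have $J_\tau+S_\tau\ssq C$, $I_\tau+S_\tau\ssq O$ and $\#S_\tau\ge(c-\eps_0)q_1$. For $k\ge2$, each $\tau$ has a set of \emph{children} $(n,\tau')\in\Gamma\times\cT_{k-1}$ with
\[
n+Q_{k-1}\ssq Q_k,\qquad J_\tau+n\ssq J_{\tau'},\qquad I_\tau+n\ssq I_{\tau'}\smin M_{\tau'}.
\]
The \emph{child cubes} $n+Q_{k-1}$, which are disjoint by (T1), cover at least $(1-2\eps_{k-1})q_k$ sites. The set $S_\tau$ is the union of the sets $n+S_{\tau'}$.
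\item[(T3)] We have $\cG_\tau\neq\emptyset$, and $\mu(\Bad_k)<\eta_k$ for all $\mu\in\cF$. Every $(\kappa,y)$ with $\kappa\in I_\tau$ and $y|_{Q_k}\in\cG_\tau$ is $(t_k,2\eta_k)$-typical.
\item[(T4)] We have $\#R_\tau=\lceil\rho_kq_k\rceil$. The patterns $\Psi_\tau(b)$ vanish on $R_\tau$, and $\Psi_\tau$ is injective on $\cG_\tau$. For $k\ge2$, the set $R_\tau$ lies in the union of the children's reserves $n+R_{\tau'}$. Further, for good $b$ and every child $(n,\tau')$,
\[
\Psi_\tau(b)_{n+s}=\Psi_{\tau'}\big((b_{n+j})_{j\in Q_{k-1}}\big)_s\qquad(s\in S_{\tau'}\smin R_{\tau'}).
\]
\end{itemize}
Note that $\#R_\tau\le2\rho_kq_k$, and that the $k$-boxes of any $\kappa$ are disjoint. By induction, $J_\tau+S_\tau\ssq C$ at every level.

Let $D_k=\bigcup_{\tau\in\cT_k}(I_\tau+S_\tau)$, a decreasing sequence of compact sets. Starting from $f_0=0$, we define $f_k:K\to\{0,1\}$ by $f_k=f_{k-1}$ outside $D_k$ and, for $\kappa\in I_\tau$ and $s\in S_\tau$, by
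\[
f_k(\kappa+s)=\begin{cases}p_s&\text{if }\kappa\in M_{\tau,p},\\ \Psi_\tau(b_\tau)_s&\text{if }\kappa\notin M_\tau.\end{cases}
\]
We also define an equivariant map $\Phi_k:Y\to X$, $(\kappa,y)\mapsto(\kappa,x)$. If $n+Q_k$ is a $k$-box of type $\tau$ carrying $b$, then $x_{n+s}=\Psi_\tau(b)_s$ for $s\in S_\tau$. The remaining sites $j$ are those with $\kappa+j\notin D_k$, and there we put $x_j=f_k(\kappa+j)$. By (M1), $(\Phi_k)_*$ is continuous on $\cM(Y)$. Our last requirement is the following.
\begin{itemize}
\item[(T5)] If $k\ge2$ and $\mu\in\cM(Y)$ satisfies $\dist(\mu,\cF)\le4\eta_k$, then
\[
\dist\big((\Phi_{k-1})_*\mu,(\Phi_{k-1})_*\cF\big)<1/k .
\]
\end{itemize}

\subsection{Existence of the levels}

\begin{prop}\label{p.levels}
There is a sequence of levels satisfying \textup{(T1)--(T5)}.
\end{prop}

\begin{proof}
Suppose that the levels below $k$ are given.

\emph{Choice of $\eta_k$.} For $k=1$, take $\eta_1\le\eps_1$ small enough for Lemma~\ref{l.typical}(b). For $k\ge2$, take $\eta_k\le\eps_k$ so small that (T5) holds and that every probability measure $\lambda$ on $Y$ satisfies
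\begin{equation}\label{e.bad}
\dist(\lambda,\cF)<\eta_k\quad\Longrightarrow\quad\lambda(\Bad_{k-1})<\eps_{k-1}.
\end{equation}
This is possible because $\cF$ is compact, $(\Phi_{k-1})_*$ is continuous, $\Bad_{k-1}$ is closed and (T3) holds at level $k-1$.

\emph{Cores and cells.} Let $t=t_k$ be large. For $\kappa\in K$, let $\mathrm{ch}(\kappa)$ be the set of pairs $(n,\tau')$ with $n+Q_{k-1}\ssq F_t$ and $\kappa+n\in J^\circ_{\tau'}$. Let $E$ be the set of $\kappa$ for which the corresponding cubes cover fewer than $(1-2\eps_{k-1})t^N$ sites. For $k=1$, instead let $\mathrm{ch}(\kappa)=\{n\in F_t\mid\kappa+n\in C\}$, and let $E$ be the set where this has fewer than $(c-\eps_0)t^N$ elements. By the ergodic theorem, and (T1) at level $k-1$ if $k\ge2$, we have $m(E)<\eta_k/5$ for large $t$.

Lemma~\ref{l.rokhlin} now gives a $t$-base $P$ disjoint from $E$ with $t^Nm(P)>1-2\eta_k/5$. Partition $P$ according to the value of $\mathrm{ch}$, and approximate the parts from inside by compact sets. Then intersect these with finitely many disjoint compact sets of very small diameter which cover almost all of $K$; in the line case use arcs. The resulting sets of positive measure are the cores, and we can ensure that $q_k\sum m(J_\tau)>1-3\eta_k/5$. The value of $\mathrm{ch}$ on $J_\tau$ is the set of children of $\tau$, or the set $S_\tau$ if $k=1$.

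The $Q_k$-translates of the compact approximants are at positive distance from each other. For each child $(n,\tau')$, the $n$-translate of the approximant is at positive distance from $M_{\tau'}$. So if the diameters are small enough, the cells can be chosen with the disjointness and inclusion properties in (T1) and (T2). In the line case, cells cut from the same approximant lie in disjoint arcs, and $I_\tau+n\ssq I_{\tau'}$ follows from $J_\tau+n\ssq J_{\tau'}$ by convexity. Otherwise this inclusion comes from $J_{\tau'}\ssq\inte I_{\tau'}$.

\emph{Good blocks.} For large $t$ and small cells, any two points above the same cell with the same block on $Q_k$ satisfy $\|\cE_tz-\cE_tz'\|<\eta_k$. This gives the last part of (T3). Apply Lemma~\ref{l.typical}(a), with $\delta=\eta_k/5$, to the union of the cells. It gives $\mu(\Bad_k)<\eta_k/5$ for $\mu\in\cF$. It also shows that deleting the towers without good blocks reduces $q_k\sum m(J_\tau)$ by less than $\eta_k/5$. We delete them.

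\emph{Codes.} For $k=1$, choose any $R_\tau\ssq S_\tau$ of the required size. Then
\[
\#(S_\tau\smin R_\tau)\ge(c-\eps_0-2\rho_1)q_1\ge(c-\rho)q_1,
\]
whereas $\#\cG_\tau\le e^{(h(\cF)+\rho)q_1}<2^{(c-\rho)q_1}$ by Lemma~\ref{l.typical}(b). So an injective code exists.

For $k\ge2$, the children's reserves contain at least $(1-2\eps_{k-1})\rho_{k-1}q_k\ge3\rho_kq_k$ sites. Choose $R_\tau$ among them, and let $R'$ consist of the others, so that $\#R'\ge\rho_kq_k$. For good $b$, condition (T4) prescribes $\Psi_\tau(b)$ on $S_\tau\smin R'$.

Apply \eqref{e.bad} to the empirical measure of a typical point witnessing that $b$ is good. It shows that the children whose sub-block of $b$ is not good cover fewer than $\eps_{k-1}q_k$ sites. The other sub-blocks can be decoded from $\Psi_\tau(b)|_{S_\tau\smin R'}$. Hence $b$ is determined by this restriction, the set of children with good sub-blocks, and the letters at no more than $3\eps_{k-1}q_k$ remaining sites. The number of good blocks with a given restriction is therefore at most
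\[
2^{q_k/q_{k-1}}\,(\#A)^{3\eps_{k-1}q_k}\ \le\ 2^{\rho_kq_k}.
\]
We can thus use the sites of $R'$ to make $\Psi_\tau$ injective on $\cG_\tau$.

\emph{Markers.} Finally, choose markers with $q_k\sum m(M_\tau)<\eta_k/5$, which completes (T1). In the line case this is possible because $J_\tau$ is uncountable. Otherwise, take small balls with null boundary inside $I_\tau$.
\end{proof}

\subsection{The window}
Let $D_\infty=\bigcap_kD_k$. Each point of $D_k$ is within $1/k$ of $C$, so $D_\infty\ssq C$. Let $\cN$ be the union, over all levels, of the sets $\partial I_\tau+S_\tau$ and $\partial M_{\tau,p}+S_\tau$. It is a null set, and in the line case
\[
\cN\ \ssq\ \bigcup_\tau(J_\tau+S_\tau)\ \ssq\ C .
\]
The levels from $k$ onwards contribute to $\cN$ only inside $D_k$. So $\Delta=D_\infty\cup\cN$ is closed, and it is nowhere dense by Baire's theorem. The function $f=\lim f_k$ is defined outside $D_\infty$, equals $f_k$ outside $D_{k+1}$, and is locally constant outside $\Delta$. We put
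\[
W\ =\ \overline{\{\kappa\in K\smin\Delta\mid f(\kappa)=1\}} .
\]
Then $1_W=f$ on every open set on which $f$ is defined and constant. In particular, $\partial W\ssq\Delta$.

\begin{lemma}\label{l.window}
\begin{itemize}
\item[(a)] If $\kappa\in\inte M_{\tau,p}$, then $1_W(\kappa+s)=p_s$ for all $s\in S_\tau$.
\item[(b)] The set $W$ is proper and contained in $O$. It satisfies $m(\partial W\smin C)=0$ and $m(C\smin\partial W)<\rho$. In the line case, $\partial W\ssq C$.
\item[(c)] Let $(\kappa,x)\in X_W$ with $\kappa\notin\cN+\Gamma$, and let $k\ge1$. Then $x$ shows an admissible pattern on the active sites of every $k$-box, and $x_j=f_k(\kappa+j)$ whenever $\kappa+j\notin D_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\tau\in\cT_k$, conditions (T1) and (T2) show that $D_{k+1}$ is disjoint from $M_\tau+S_\tau$. Hence $f=p_s$ on $M_{\tau,p}+s$.

(b) The set $W$ is the closure of an open subset of $D_1\ssq O$. At every active site, both symbols occur in admissible patterns. By (a), each point of $D_k$ is therefore within $1/k$ of both $W$ and its complement. So $W\neq\emptyset$ and $D_\infty\ssq\partial W\ssq\Delta$. By (T2), every $\tau\in\cT_k$ satisfies
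\[
\frac{\#S_\tau}{q_k}\ \ge\ (c-\eps_0)\prod_{j\ge1}(1-2\eps_j)\ \ge\ c-2\eps_0 .
\]
With (T1) this yields $m(D_\infty)\ge c-2\eps_0>c-\rho$. All the assertions follow.

(c) We first show that $(f_i(\kappa'+s))_{s\in S_\tau}$ is admissible for all $i\ge k$, $\tau\in\cT_k$ and $\kappa'\in I_\tau$. We use induction on $i-k$; the case $i=k$ is the definition of $f_k$. Let $i>k$. If $\kappa'+S_\tau$ misses $D_{k+1}$, then $f_i=f_k$ on this set. Otherwise, (T1) and (T2) show that $\kappa'\in I_{\tilde\tau}+n$ for some $\tilde\tau\in\cT_{k+1}$ having $(n,\tau)$ as a child. The pattern of $f_i$ on $\kappa'-n+S_{\tilde\tau}$ is admissible by induction. By (T4), the restriction of an admissible pattern to a child is admissible.

Now let $n+Q_k$ be a $k$-box of $\kappa$ of type $\tau$. Since $\kappa\notin\cN+\Gamma$, we have $\kappa+n\in\inte I_\tau$. By \eqref{e.criterion} there is $\kappa'\in I_\tau$, with orbit disjoint from $\Delta$, such that $x_{n+s}=1_W(\kappa'+s)$ for all $s\in S_\tau$. This equals $f_i(\kappa'+s)$ for large $i$, which proves the first assertion. The second holds because $f=f_k$ is constant near $\kappa+j$.
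\end{proof}

\section{Windows with prescribed invariant measures}\label{s.measures}

We can now prove the central result. Note that $\cM(X_W)$ is always a closed face of $\cM(X)$, so closed faces are the natural objects to realise.

\begin{theorem}\label{t.face}
Let $C\ssq K$ be compact and nowhere dense, $O\supseteq C$ open and $\eps>0$. Let $\cF$ be a non-empty closed face of $\cM(K\times A^\Gamma)$ with $h(\cF)<m(C)\log2$. Then there is a proper set $W\ssq O$ with the following properties.
\begin{itemize}
\item[(a)] We have $m(\partial W\smin C)=0$ and $m(C\smin\partial W)<\eps$. In the line case, $\partial W\ssq C$.
\item[(b)] There are an invariant Borel set $Y_0$, of full measure for every $\mu\in\cF$, and an injective equivariant Borel map $\Phi:Y_0\to X$ preserving the $K$-coordinate, such that $\Phi_*$ is an affine homeomorphism from $\cF$ onto $\cM(X_W)$.
\end{itemize}
In particular, $\Phi$ is an isomorphism between $\mu$ and $\Phi_*\mu$ for every $\mu\in\cF$, and $\htop(X_W)=h(\cF)$.
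\end{theorem}

\begin{proof}
Take $W$ from Section~\ref{s.towers}, with $\rho<\eps$. Then (a) is Lemma~\ref{l.window}(b).

\emph{Step 1: the maps $\Phi_k$ converge.} For $k\ge2$, let $G_k\ssq Y$ be the set of points for which the origin lies in a $k$-box carrying a good block and, within this box, in a child cube but not in the reserve of that child. Under an invariant measure, all positions of the origin in a box of a given type are equally likely. Hence, for every $\mu\in\cM(Y)$,
\begin{equation}\label{e.Gk}
\mu(Y\smin G_k)\ \le\ \eta_k+\mu(\Bad_k)+2\eps_{k-1}+2\rho_{k-1}\ \le\ \mu(\Bad_k)+3\rho_{k-1}.
\end{equation}
For $z=(\kappa,y)\in G_k$ we have $\Phi_k(z)_0=\Phi_{k-1}(z)_0$. If the origin is an active site of the child, this is (T4). Otherwise $\kappa\notin D_{k-1}$, and both sides equal $f_{k-1}(\kappa)$.

Let $Y_0$ be the set of $z$ such that, for each $n\in\Gamma$, we have $n\cdot z\in G_k$ for all large $k$. On $Y_0$ the limit $\Phi=\lim\Phi_k$ exists. For $\mu\in\cF$, the right side of \eqref{e.Gk} is at most $4\rho_{k-1}$. Thus $\mu(Y_0)=1$ and $\bar d_\mu(\Phi,\Phi_k)\le6\rho_k$. By (M2), $(\Phi_k)_*\to\Phi_*$ uniformly on $\cF$, so $\Phi_*$ is continuous there.

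\emph{Step 2: $\Phi$ is injective.} Let $z\in Y_0$. For all large $k$, the origin lies in a $k$-box, say of type $\tau$, which carries a good block $b$ and is a child of the $(k+1)$-box containing the origin. By (T4), the non-reserve active sites of a child are non-reserve active sites of its parent, and the two codes agree there. By induction, $\Phi_i(z)$ coincides with $\Psi_\tau(b)$ on the non-reserve active sites of this $k$-box for all $i\ge k$. The same then holds for $\Phi(z)$.

If $\Phi(z)=\Phi(z')$ with $z,z'\in Y_0$, then $z$ and $z'$ have the same $K$-coordinate and hence the same boxes. By injectivity of the codes, they carry the same block in the $k$-box containing the origin, for large $k$. So they agree at the origin, and by equivariance everywhere. An injective Borel map is a Borel isomorphism onto its image. Therefore $\Phi_*$ is an affine homeomorphism from $\cF$ onto the compact set $\Phi_*\cF$.

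\emph{Step 3: $\Phi_*\cF\ssq\cM(X_W)$.} Let $\mu\in\cF$. For finite $E\ssq\Gamma$, the set of $\kappa$ for which $E$ is not contained in a single $k$-box has measure at most $\eta_k+O(1/t_k)$, and this tends to zero. So $\mu$-almost every $z=(\kappa,y)$ lies in $Y_0$, satisfies $\kappa\notin\cN+\Gamma$, and has the property that each finite $E$ lies in a $k$-box for infinitely many $k$.

Fix such a point $z$, a finite set $E$, and a large $k$ for which $E$ lies in a $k$-box $n+Q_k$. Let $\tau$ be its type, $b$ the block it carries, and $p=\Psi_\tau(b)$. The open set $U=\inte M_{\tau,p}-n$ lies within $1/k$ of $\kappa$. Let $\kappa'\in U$ and $j\in E$. If $\kappa+j\in D_\infty$, then $j$ is an active site of the box, and Lemma~\ref{l.window}(a) gives
\[
1_W(\kappa'+j)=p_{j-n}=\Phi_k(z)_j=\Phi(z)_j
\]
for large $k$. Otherwise $f$ is constant near $\kappa+j$, so $1_W(\kappa'+j)=f(\kappa+j)=\Phi(z)_j$ for large $k$. By \eqref{e.criterion}, $\Phi(z)\in X_W$.

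\emph{Step 4: $\cM(X_W)\ssq\Phi_*\cF$.} We define an equivariant Borel map $\Theta_k:X\to Y$, $(\kappa,x)\mapsto(\kappa,y)$. In each $k$-box of type $\tau$, write the first good block $b$, in some fixed order, for which $\Psi_\tau(b)$ differs from $x$ in at most one non-reserve active site. Write $b_\tau$ if there is no such block. Outside the boxes, write a fixed letter.

Let $\nu\in\cM(X_W)$ and $\mu_k=(\Theta_k)_*\nu$. By Lemma~\ref{l.window}(c),
\[
\bar d_\nu(\Phi_k\circ\Theta_k,\mathrm{id})\le2\rho_k+1/q_k .
\]
Since $\mu_k(\Bad_k)=0$, inequality \eqref{e.Gk} gives $\bar d_{\mu_k}(\Phi_k,\Phi_{k-1})\le3\rho_{k-1}$. By (M2), it follows that $\|\nu-(\Phi_{k-1})_*\mu_k\|\to0$.

Let $I$ be the union of the cells of level $k$. By invariance, $\mu_k$ is the sum of
\[
q_k\int_{I\times A^\Gamma}\cE_{t_k}z\;d\mu_k(z)
\]
and a positive measure of mass less than $\eta_k$. By (T3), almost every $\cE_{t_k}z$ in this integral is within $2\eta_k$ of the convex set $\cF$. Hence $\dist(\mu_k,\cF)\le4\eta_k$. By (T5), the measure $(\Phi_{k-1})_*\mu_k$ is within $1/k$ of $(\Phi_{k-1})_*\cF$. The uniform convergence from Step~1 now gives $\dist(\nu,\Phi_*\cF)=0$, that is, $\nu\in\Phi_*\cF$.

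The formula for $\htop(X_W)$ follows from the variational principle.
\end{proof}

\section{Maximal entropy and the Poulsen simplex}\label{s.max}

Again let $C\ssq K$ be compact and nowhere dense, with $c=m(C)>0$. We call the fibre of $X_W$ over $\kappa$ \emph{full} if it consists of all $x\in\{0,1\}^\Gamma$ that satisfy $x_n=1_W(\kappa+n)$ whenever $\kappa+n\notin C$. Full fibres are instances of the embedded fullshifts of \cite{JLO}. The inequality in the next statement is the bound of \cite{HR}; we reprove it in order to analyse the case of equality.

\begin{prop}\label{p.max}
Let $W\ssq K$ be proper with $m(\partial W\smin C)=0$. Then $\htop(X_W)\le c\log2$, with equality if and only if almost every fibre is full. In that case $\cM(X_W)$ is the Poulsen simplex.
\end{prop}

\begin{proof}
Let $\nu\in\cM(X_W)$. For almost every $\kappa$, the coordinates $n$ with $\kappa+n\notin C$ are determined by $\kappa$. Hence
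\[
\Ent(\nu_\kappa|_{F_t})\ \le\ \#\{n\in F_t\mid\kappa+n\in C\}\,\log2 ,
\]
and the right side has integral $ct^N\log2$. By (M3), $h(\nu)\le c\log2$. Equality holds exactly if, for almost every $\kappa$, the coordinates $n$ with $\kappa+n\in C$ are independent and uniform under $\nu_\kappa$. The measure described in this way is carried by $X_W$ if and only if almost every fibre is full. Since a measure of maximal entropy exists, the first assertion follows.

Suppose that almost every fibre is full. Let $g:K\to\{0,1\}$ be a Borel function that equals $1_W$ almost everywhere outside $C$. The image $\nu_g$ of $m$ under $\kappa\mapsto(\kappa,(g(\kappa+n))_n)$ is then an ergodic measure on $X_W$. Taking $g=0$ and $g=1$ on $C$ gives two different measures.

It remains to approximate a given $\nu\in\cM(X_W)$ by measures $\nu_g$. Take a $t$-base $P$ with $t^Nm(P)>1-1/t$. Partition it into finitely many sets of diameter less than $1/t$ on which $1_C(\kappa+n)$ and $1_W(\kappa+n)$ are constant for all $n\in F_t$. As $m$ has no atoms, we can define $g$ on $P+F_t$ so that, conditioned on each piece, $(g(\kappa+n))_{n\in F_t}$ has the same distribution as $x|_{F_t}$ has under $\nu$. Put $g=1_W$ elsewhere. Then $g=1_W$ almost everywhere outside $C$, and $\nu_g\to\nu$ as $t\to\infty$.
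\end{proof}

For $H=\R$, the existence of windows of maximal entropy is the main result of \cite{JLO}. The following deterministic version works in every group.

\begin{prop}\label{p.attained}
For every open $O\supseteq C$ there is a proper $W\ssq O$ with $m(\partial W\smin C)=0$, and with $\partial W\ssq C$ in the line case, such that $\htop(X_W)=c\log2$.
\end{prop}

\begin{proof}
Shrinking $O$, we may replace the requirement $W\ssq O$ by $W\ssq\overline O$. In the line case, let $C'$ be the set of points at which $C$ accumulates from both sides; then $C\smin C'$ is countable. Otherwise let $C'=C$. Enumerate the triples $(O_j,S_j,a_j)$ in which $O_j$ belongs to a fixed countable base of $K$, the set $S_j\ssq\Gamma$ is finite and non-empty, $a_j\in\{0,1\}^{S_j}$, and some $\kappa_j\in O_j$ satisfies $\kappa_j+S_j\ssq C'$.

Choose inductively open balls $U_j\ssq O_j$ with null boundary, within $1/j$ of $\kappa_j$, such that the sets $\overline{U_j}+s$, $s\in S_j$, lie in $O\smin C$ and are disjoint from each other and from those of earlier steps. This is possible because $C$ is nowhere dense and the earlier sets are at positive distance from $C$.

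In the line case, let $U_{j,s}$ be the component of $K\smin C$ containing $U_j+s$. Since $\kappa_j+S_j\ssq C'$, taking $U_j$ close to $\kappa_j$ makes these components distinct, different from those used before, and contained in $O$. Otherwise let $U_{j,s}=U_j+s$.

Let $W$ be the closure of the union of the $U_{j,s}$ with $a_j(s)=1$. Then $\partial W\ssq C\cup\bigcup\partial U_{j,s}$, so $\partial W$ is as required. Moreover, $1_W(\cdot+s)=a_j(s)$ on $U_j$. For almost every $\kappa$, each point $\kappa+n$ lies either in $C'$ or outside $C\cup\partial W$. For these $\kappa$ the fibre is full by \eqref{e.criterion}, and Proposition~\ref{p.max} applies.
\end{proof}

\section{Model sets with prescribed dynamics}\label{s.proofs}

To prescribe the simplex and the entropy independently, we need faces of zero entropy. We obtain them from a variant of the classical random walk in random scenery.

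\begin{lemma}\label{l.zero}
Every non-empty metrizable Choquet simplex is affinely homeomorphic to a closed face of $\cM(X)$ that consists of measures of zero entropy.
\end{lemma}

\begin{proof}
There is a measurable cocycle $\varphi:\Gamma\times K\to\Z$ for which the skew product $(\kappa,j)\mapsto(\kappa+n,j+\varphi(n,\kappa))$ on $K\times\Z$ is ergodic. Indeed, the simple random walk provides such a cocycle over a Bernoulli shift, and the $\Gamma$-action on $K$ is orbit equivalent to that shift by Dye's theorem \cite{Dye}. By ergodicity, for almost every $\kappa$ the function $\varphi(\cdot,\kappa)$ takes each integer value infinitely often.

Let $\sigma$ be the shift on $\{0,1\}^\Z$. For a $\sigma$-invariant probability measure $\lambda$, let $\lambda^\varphi\in\cM(X)$ be the image of $m\times\lambda$ under
\[
(\kappa,v)\ \longmapsto\ \big(\kappa,(v_{\varphi(n,\kappa)})_{n\in\Gamma}\big).
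\]
The map $\lambda\mapsto\lambda^\varphi$ is affine, continuous and injective.

The number of values of $\varphi(\cdot,\kappa)$ on $F_t$ equals
\[
\sum_{n\in F_t}\frac1{\#\{n'\in F_t\mid\varphi(n',\kappa)=\varphi(n,\kappa)\}} .
\]
For each $r$, its mean is at most $t^N\int\#\{n\in[-r,r]^N\mid\varphi(n,\kappa)=0\}^{-1}dm+o(t^N)$. The integral tends to zero as $r\to\infty$. So the mean is $o(t^N)$, and $h(\lambda^\varphi)=0$ by (M3).

Now let $\lambda$ be ergodic. Let $B\ssq K\times\{0,1\}^\Z$ be invariant under the maps $(\kappa,v)\mapsto(\kappa+n,\sigma^{\varphi(n,\kappa)}v)$, and denote its sections by $B_\kappa$. The map $(\kappa,j)\mapsto\sigma^{-j}B_\kappa$ into the measure algebra of $\lambda$ is invariant under the skew product on $K\times\Z$, hence almost everywhere constant. So almost all $B_\kappa$ equal one $\sigma$-invariant set, and $B$ is trivial. Thus $\lambda^\varphi$ is ergodic.

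Consequently $\lambda\mapsto\lambda^\varphi$ respects ergodic decompositions and maps closed faces to closed faces. The $\sigma$-invariant measures form the Poulsen simplex, which contains every metrizable simplex as a closed face \cite{LOS}.
\end{proof}

We return to the CPS and to $C\ssq H$. Apply Lemma~\ref{l.reduction} to an open relatively compact set $V\supseteq C$. With $c=m(\iota C)$ we have
\[
h_C=\frac{c\log2}{\vol(\Gamma)} .
\]

For the necessity statements, let $W\in\cW(C)$ be given and choose $V\supseteq C\cup W$. Lemma~\ref{l.reduction} and Proposition~\ref{p.max} then show:
\begin{equation}\label{e.necessary}
\parbox{0.85\textwidth}{$\T$ is a factor of $\Omega_W$, we have $\htop(\Omega_W)\le h_C$, and in the case of equality $\cM(\Omega_W)$ is the Poulsen simplex.}
\end{equation}

For the existence statements, choose an open set $O$ with $\iota C\ssq O\subsetneq\iota V$. Let $W'\ssq O$ be provided by Theorem~\ref{t.face} or Proposition~\ref{p.attained}, applied to $\iota C$. Put $W=\iota^{-1}W'$ if $H$ is Euclidean. Otherwise enlarge $\iota^{-1}W'$ by Lemma~\ref{l.irred}. Then $W\in\cW(C)$, and the invariant measures of $\Omega_W$ are, up to isomorphism and with the same simplex, the suspensions of those of $X_{W'}$. Theorem~\ref{t.face}(a) allows us to make $|C\smin\partial W|$ as small as we like.

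\begin{proof}[Proof of Theorem~\ref{t.main}]
The implication (i)$\Rightarrow$(ii) follows from \eqref{e.necessary} and the variational principle.

Assume (ii). Then $\cZ$ factors onto $\T/K\cong\R^N/\Gamma$. Hence it is the suspension of an ergodic $\Gamma$-action $\cZ_0$ \cite{Zim}, and $\cZ_0$ has the rotation on $K$ as a factor. In particular $\cZ_0$ is free, and $h(\cZ_0)=\vol(\Gamma)h(\cZ)<c\log2$. Free ergodic $\Z^N$-actions of finite entropy have finite generating partitions (see \cite{DP}). Combining such a partition with the factor map, we identify $\cZ_0$ with an ergodic measure $\mu$ on some $K\times A^\Gamma$. Now apply Theorem~\ref{t.face} to the face $\cF=\{\mu\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.simplex}]
Necessity is contained in \eqref{e.necessary}. The case $h=h_C$ follows from Propositions~\ref{p.attained} and~\ref{p.max}. Here $|C\smin\partial W|=0$ automatically, since $\htop(\Omega_W)\le h_{\partial W}$.

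Let $h<h_C$. Take a face $\cF_0\cong\Sigma$ from Lemma~\ref{l.zero}, and a Bernoulli measure $\beta$ on $\{0,1\}^\Gamma$ of entropy $h\vol(\Gamma)$, degenerate if $h=0$. The product of $\beta$ with an ergodic measure is ergodic. So $\cF=\{\mu\times\beta\mid\mu\in\cF_0\}$ is a closed face of $\cM(K\times(\{0,1\}^2)^\Gamma)$. It is affinely homeomorphic to $\Sigma$, and $h(\cF)=h\vol(\Gamma)<c\log2$. Theorem~\ref{t.face} completes the proof.
\end{proof}

\section{Cantor sets which force positive entropy}\label{s.rigid}

In \cite{JLO}, independence of the translates of a window is produced by the way in which the gaps are filled. We now show that it can be built into the Cantor set itself. The device is a chain of Cantor sets, each of which enters every gap of the preceding one.

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
Let $\mathsf E\ssq[0,1]$ be a Cantor set containing $0$ and $1$. For (a), take $\mathsf E$ of measure zero. For (b), take both $\mathsf E$ and $C_0$ to be Cantor sets in which every non-empty relatively open subset has positive measure. Apply Lemma~\ref{l.reduction} to an open interval $V\supseteq C_0$, and identify $V$ with the arc $\iota V\ssq K$. A proper window with boundary in $V$ is contained in $V$, so we may work in $K$.

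By averaging, for each $t\ge1$ there is $\kappa_t\in K$ such that
\[
S^t=\{n\in F_t\mid\kappa_t+n\in C_0\}\qquad\text{satisfies}\qquad\#S^t\ge m(C_0)t^N .
\]
As in the proof of Proposition~\ref{p.attained}, choose non-degenerate closed arcs $U_t$ within $1/t$ of $\kappa_t$ such that all the arcs $U_t+s$, with $t\ge1$ and $s\in S^t$, are pairwise disjoint and lie in $V\smin C_0$. We can make their total measure less than $\delta\,m(C_0)$.

Fix $t$ and write $S^t=\{s_1,\dots,s_r\}$. Let $E_0$ consist of the two endpoints of $U_t$. Obtain $E_i$ from $E_{i-1}$ by inserting into the closure of each component of $U_t\smin E_{i-1}$ an affine copy of $\mathsf E$ with the same endpoints. Then $E_1\ssq\dots\ssq E_r$ are Cantor sets, and each component of $U_t\smin E_{i-1}$ meets $E_i$.

Let $C$ be the union of $C_0$ and all the sets $E_i+s_i$, over all $t$ and $i$. The arcs $U_t+s$ accumulate only on $C_0$, so $C$ is a Cantor set. Moreover, $C\cap(U_t+s_i)=E_i+s_i$.

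Let $W$ be proper with $\partial W=C$. Fix $t$ and $a\in\{0,1\}^r$. We construct a decreasing sequence of components $B_i$ of $U_t\smin E_i$ such that $1_W(\cdot+s_i)=a_i$ on $B_i$. Start with $B_0=\inte U_t$. The open arc $B_{i-1}$ contains a point $e\in E_i$, and $e+s_i\in\partial W$. As $W$ is proper, both $\inte W$ and the complement of $W$ accumulate at $e+s_i$. So there is $e'\in B_{i-1}\smin E_i$ with $1_W(e'+s_i)=a_i$. Let $B_i$ be the component of $U_t\smin E_i$ containing $e'$. Then $B_i\ssq B_{i-1}$, because $E_{i-1}\ssq E_i$. Further, $1_W$ is constant on $B_i+s_i$, because this arc misses $\partial W$.

On the open set $B_r$ we thus have $1_W(\cdot+s_i)=a_i$ for all $i$. Hence $X_W$ shows all $2^{\#S^t}$ patterns on $S^t$. Since $t$ was arbitrary, $\htop(X_W)\ge m(C_0)\log2$, that is,
\[
\htop(\Omega_W)\ \ge\ h_{C_0}.
\]

In case (a), the sets $E_i$ are null. So $h_C=h_{C_0}$, and \eqref{e.necessary} gives equality. In case (b), every non-empty relatively open subset of $C$ has positive measure. Thus $\partial W\ssq C$ and $|C\smin\partial W|=0$ imply $\partial W=C$. Finally, $h_{C_0}\ge h_C/(1+\delta)\ge(1-\delta)h_C$.
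\end{proof}

\end{document}
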